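\documentclass[journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\hX}{\hat X}
\newcommand{\mk}{\leftrightarrow}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The Lossy Common Information of Arbitrary Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Viswanatha, Akyol and Rose expressed the lossy version of Wyner's common
information (CI) through rate-distortion optimal test channels and two Markov
conditions, under an attainability assumption. We prove a characterization that
needs no such assumption. It holds for all sources, all measurable distortion
measures and any number of decoders. The Markov conditions remain exact and the
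test channel is asymptotically optimal. The test channel can be taken exactly
optimal for coercive distortion measures, but not in general, even when an
optimal one exists. The main tool is an inequality, free of alphabet sizes, that
makes approximate Markov conditions exact. We then evaluate the lossy CI of any
number of jointly Gaussian vectors at all distortions. Finally, we determine
whether Wyner's CI of a continuous source is recovered at small distortions. At
every positive excess sum rate, the least shared rate converges to its lossless
counterpart. At zero excess rate this fails: we exhibit a smooth positive
density with arbitrarily small Wyner CI whose lossy CI tends to infinity as the
distortions vanish.
\end{abstract}

\section{Introduction}

Wyner \cite{Wyner} measured the common information (CI) of $X=(X_1,X_2)$ by
\[
C_W(X)=\inf\{I(X;U):X_1\mk U\mk X_2\}.
\]
For finite alphabets, this is the least rate of the shared branch in the
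lossless Gray-Wyner network \cite{GW} when the sum rate is minimal. A continuous
source cannot be coded losslessly. Viswanatha, Akyol and Rose \cite{VAR} and Xu,
Liu and Chen \cite{XLC} therefore studied the least shared rate $C_W(D)$ when
the decoders tolerate distortions $D=(D_1,D_2)$ and the sum rate equals the
joint rate-distortion (RD) function $R(D)$. The main theorem of \cite{VAR} reads
\begin{equation}\label{eq:VAR}
C_W(D)=\inf\{I(X;U):\ \hX_1\mk U\mk\hX_2,\quad X\mk\hX\mk U,\quad
P_{\hX|X}\text{ attains }R(D)\}.
\end{equation}
It is proved under the assumption that every point of minimal sum rate is
attained by a joint distribution. Appendix A of \cite{VAR} asserts further that
(\ref{eq:VAR}) holds whenever an optimal test channel exists, and that a limiting
form holds otherwise. The argument there rests on continuity of entropy in total
variation, which is not available on infinite alphabets.

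Later work has mostly concerned particular sources. Sula and Gastpar \cite{SG}
and Yu \cite{Yu} evaluated the Gray-Wyner region of a scalar Gaussian pair, and
\cite{Yu} also settles the doubly symmetric binary source. For two Gaussian
vectors, Charalambous and van Schuppen \cite{CvS} treated $C_W(D)$ in a region of
small distortions, and \cite{SCvS} parametrizes the rate region by Gaussian
auxiliary variables, leaving the resulting optimization open. For a fixed test
channel on finite alphabets, the infimum in (\ref{eq:VAR}) is the relevant CI of
Graczyk, Lapidoth and Wigger \cite{GLW}.

Our first objective is to remove all assumptions from (\ref{eq:VAR}).
Theorem~\ref{thm:main} proves the limiting form for every source, every family of
distortion measures and any number of decoders. It also shows that the limit
cannot be dispensed with: (\ref{eq:VAR}) may return $R(D)$ when the true value is
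zero. For coercive distortion measures, (\ref{eq:VAR}) is valid and its infimum
is attained. From this we obtain the lossy CI of any number of Gaussian vectors,
at all distortions, as a convex program (Theorem~\ref{thm:gauss}).

Our second objective concerns the question that motivated the definition, namely
whether $C_W(D)$ gives operational meaning to $C_W(X)$ for continuous sources. It
is stated in \cite[Theorem 6 of the arXiv version]{XLC}, and quoted in
\cite{VAR}, that the two agree at all sufficiently small distortions; see also
\cite[Section 2.5.2]{YT}. Theorem~\ref{thm:circle} shows that $C_W(D)$ can instead
tend to infinity while $C_W(X)$ is arbitrarily small. Theorem~\ref{thm:limit}
gives the statement that is true in general: $C_W(X)$ is recovered if the
distortions vanish first and the excess sum rate afterwards.

Section~\ref{sec:prior} fixes notation. Section~\ref{sec:wyner} contains the
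characterization and the Gaussian example. Section~\ref{sec:GK} shows that the
G\'acs-K\"orner CI behaves differently. Section~\ref{sec:trade} treats excess sum
rates and small distortions.

\section{Prior Results}\label{sec:prior}

\subsection{Notation}

All alphabets are standard Borel and logarithms are natural. We write $\KL$ for
relative entropy, $\imath(\cdot;\cdot)$ for information density, $h$ for
differential entropy and $h_b$ for binary entropy. The conditional total
correlation of a vector $A=(A_1,\dots,A_n)$ is
\[
T(A|U)=\KL\Big(P_{A|U}\,\Big\|\prod_iP_{A_i|U}\,\Big|\,P_U\Big)
=\sum_{i\ge2}I(A_i;A_{<i}|U).
\]
Expanding $\KL(P_{A|BU}\|\prod_iP_{A_i|U}|P_{BU})$ in two ways gives
\begin{equation}\label{eq:id}
I(B;A|U)+T(A|U)=\sum_iI(B;A_i|U)+T(A|B,U).
\end{equation}
We use the Donsker-Varadhan (DV) inequality
$E_Pf\le\KL(P\|Q)+\log E_Qe^{f}$, and the joint lower semicontinuity of $\KL$
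under weak convergence on Polish spaces.

\subsection{The Gray-Wyner Network}

Let $X=(X_1,\dots,X_N)$ with $N\ge2$. Decoder $i$ receives a shared message of
rate $R_0$ and a private message of rate $R_i$. Its distortion measure is any
measurable function $d_i:\mathcal X_i\times\hat{\mathcal X}_i\to[0,\infty]$, and
$Ed_i$ stands for $Ed_i(X_i,\hX_i)$. Let $\mathcal R_{GW}(D)$ be the set of
$(R_0,\dots,R_N)$ such that, for every $\epsilon>0$, some $(U,\hX)$ satisfies
\begin{equation}\label{eq:GW}
I(X;U)\le R_0+\epsilon,\qquad I(X_i;\hX_i|U)\le R_i+\epsilon,\qquad
Ed_i\le D_i+\epsilon\qquad(1\le i\le N).
\end{equation}
By the Gray-Wyner theorem (\cite[Theorem 8]{GW}; see \cite{XLC} for $N>2$), this
is the achievable region when each decoder has a reconstruction letter of finite
expected distortion. We work directly with (\ref{eq:GW}), so
Theorem~\ref{thm:main} does not need even this condition. The joint RD function is
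\[
R(D)=\lim_{\epsilon\downarrow0}\ \inf\{I(X;\hX):Ed_i\le D_i+\epsilon
\text{ for all }i\}.
\]
We always take $R(D)<\infty$, since the region is otherwise empty.

\section{Wyner's Lossy Common Information for Arbitrary Sources}\label{sec:wyner}

\subsection{Definition}

For an excess sum rate $\gamma\ge0$, put
\[
C(D;\gamma)=\min\Big\{R_0:(R_0,\dots,R_N)\in\mathcal R_{GW}(D),\
\sum_{j=0}^NR_j\le R(D)+\gamma\Big\}.
\]
The minimum exists, because the region is closed and contains $(R(D),0,\dots,0)$.
The lossy CI of \cite{VAR,XLC} is $C_W(D)=C(D;0)$. Define the \emph{defect} of a
triple $(X,\hX,U)$ by
\[
\Delta=I(X;U|\hX)+T(\hX|U).
\]
It vanishes exactly when $X\mk\hX\mk U$ and $\hX_1,\dots,\hX_N$ are independent
given $U$. For $N=2$ these are the Markov conditions in (\ref{eq:VAR}).

\begin{lem}\label{lem:defect}
$C(D;\gamma)$ is the least $c$ such that, for every $\epsilon>0$, some $(U,\hX)$
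satisfies
\[
I(X;U)\le c+\epsilon,\qquad I(X;\hX)+\Delta\le R(D)+\gamma+\epsilon,\qquad
Ed_i\le D_i+\epsilon\quad(1\le i\le N).
\]
\end{lem}
\begin{proof}
By (\ref{eq:id}) with $B=X$ and $A=\hX$,
\[
I(X;U)+\sum_iI(X_i;\hX_i|U)\le I(X;U)+I(X;\hX|U)+T(\hX|U)=I(X;\hX)+\Delta .
\]
If $c$ has the stated property, a limit point of the corresponding rate vectors
therefore shows that $C(D;\gamma)\le c$. Conversely, given a triple satisfying
(\ref{eq:GW}), redraw the $\hX_i$ independently from $P_{\hX_i|X_iU}$. This
preserves (\ref{eq:GW}) and turns the inequality above into an equality.
\end{proof}

\subsection{Single Letter Characterization of $C_W(D)$}

For $\epsilon\ge0$, let $\mathcal P_\epsilon(D)$ be the set of laws of
$(X,\hX,U)$, with the given source marginal, such that
\[
\Delta=0,\qquad I(X;\hX)\le R(D)+\epsilon,\qquad
Ed_i\le D_i+\epsilon\quad(1\le i\le N).
\]
Call the distortion measures \emph{coercive} if the alphabets are Polish, each
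$d_i$ is lower semicontinuous, and each $\hat{\mathcal X}_i$ has compact subsets
$F_1\subset F_2\subset\cdots$ with
$\inf_{\hat x\notin F_j}d_i(x,\hat x)\to\infty$ for every $x$. Compact
reconstruction alphabets satisfy the last condition, and so do powers of a norm
on $\mathbb R^p$.

\begin{thm}\label{thm:main}
(i) For every source, all distortion measures and every $N\ge2$,
\[
C_W(D)=\lim_{\epsilon\downarrow0}\ \inf_{\mathcal P_\epsilon(D)}I(X;U).
\]
(ii) If the distortion measures are coercive, then $\mathcal P_0(D)$ is nonempty
and $C_W(D)=\min_{\mathcal P_0(D)}I(X;U)$.

\noindent(iii) There is a pair of finite-valued sources, with bounded distortion
measures and countable reconstruction alphabets, such that for all
$D_1=D_2\in(0,\frac12)$ the set $\mathcal P_0(D)$ is nonempty and
\[
C_W(D)=0<R(D)=\min_{\mathcal P_0(D)}I(X;U).
\]
\end{thm}

By Lemma~\ref{lem:defect}, the task in (i) is to pass from a small defect to zero
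defect without any control of the alphabets. The next theorem does this and
leaves the test channel unchanged.

\begin{thm}\label{thm:round}
Let $(X,\hX,U)$ have defect $\Delta$, let $I(X;\hX)<\infty$, and put
$\tau(m)=E[\imath(X;\hX)-\log m]^+$. For every integer $k\ge1$ and every real
$m\ge1$ there is a $V$ such that $(X,\hX,V)$ has zero defect and
\[
I(X;V)\le I(X;U)+(N-1)k^{N-1}\Delta+N\Big(\tau(m)+\frac mk\Big).
\]
\end{thm}

The idea is to reveal a list in which the true reconstruction is hidden among
decoys. Given $(X,A,B,U)$, choose $J$ uniformly from $\{1,\dots,k\}$ and set
$L_J=A$. Draw the other entries of $L=(L_1,\dots,L_k)$ independently from
$P_{A|BU}$. The estimate (\ref{eq:leak}) below is the computation familiar from
soft covering \cite{Wyner,Cuff} and from the convex split lemma \cite{ADJ}.

\begin{lem}\label{lem:list}
The list satisfies $A\mk(U,L)\mk B$ and $I(B;L|U)\le kI(A;B|U)$. If
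$I(X;A|B,U)<\infty$, then
\begin{equation}\label{eq:leak}
I(X;L|B,U)\le E\log\Big(1+\frac{e^{\imath(X;A|B,U)}-1}{k}\Big).
\end{equation}
\end{lem}
\begin{proof}
Given $(B,U,J)$, the entries of $L$ are i.i.d.\ with law $P_{A|BU}$. Hence $J$ is
independent of $(L,B,U)$, and the law of $A=L_J$ given $(L,B,U)$ is the empirical
law of $L$. This proves the Markov condition. The bound on $I(B;L|U)$ follows
from (\ref{eq:id}), since $T(L|B,U)=0$.

Let $g=dP_{A|XBU}/dP_{A|BU}$. The density of $P_{L|XBU}$ with respect to
$P_{L|BU}$ is $\frac1k\sum_jg(L_j)$. Each decoy has $Eg(L_j)=1$ given
$(X,A,B,U,J)$. Jensen's inequality applied to the decoys gives (\ref{eq:leak}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
We may assume that $I(X;U)$ and $\Delta$ are finite. The function
$t\log^+(t/m)$ is convex, so data processing gives
\begin{equation}\label{eq:dp}
E[\imath(X;Z)-\log m]^+\le\tau(m)\qquad\text{whenever }X\mk\hX\mk Z.
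\end{equation}

\emph{Step 1: the condition $X\mk\hX\mk U$.}
Draw $U_N$ from $P_{U|\hX}$, independently of $X$ given $\hX$. Put
$\delta=I(X;U|\hX)$. Data processing gives $\KL(P_{XU}\|P_{XU_N})\le\delta$. Let
$g=dP_{XU_N}/d(P_X\times P_U)$ and $\ell=\log\min(g,m)$. Write $E_1$ and $E_2$
for expectation under $P_{XU}$ and $P_{XU_N}$. By (\ref{eq:dp}) and two uses of DV,
\[
I(X;U_N)\le E_2\ell+\tau(m),\qquad E_1\ell\le I(X;U),\qquad
-E_1\ell\le k\delta+kE_2[e^{-\ell/k}-1].
\]
Comparison of power series shows that
$k(e^{-\ell/k}-1+\ell/k)\le(e^{|\ell|}-1)/k$. Also
$E_2[e^{|\ell|}-1]\le m-1+E_2[1/g]\le m$. Adding the three inequalities, we get
\begin{equation}\label{eq:step1}
I(X;U_N)\le I(X;U)+k\delta+\tau(m)+m/k .
\end{equation}

\emph{Step 2: conditional independence.}
For $i=N,\dots,2$, form the list $L$ for $A=\hX_i$, $B=\hX_{<i}$ and $U_i$, and
set $U_{i-1}=(U_i,L)$. The list is generated from $(\hX_{\le i},U_i)$ and fresh
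randomness. By induction and Lemma~\ref{lem:list}, for every $i$ we have
$X\mk\hX\mk U_i$, and the blocks $\hX_{\le i},\hX_{i+1},\dots,\hX_N$ are
independent given $U_i$. Thus $V=U_1$ has zero defect.

Put $t_i=T(\hX_{\le i}|U_i)$, so that $t_N=T(\hX|U)$. At step $i$,
(\ref{eq:id}) and Lemma~\ref{lem:list} give
\[
t_{i-1}\le T(B|U_i)+I(B;L|U_i)\le T(B|U_i)+kI(A;B|U_i)\le kt_i .
\]
In particular, $I(B;L|U_i)\le kt_i\le k^{N-1}t_N$. Next let
$G=e^{\imath(X;A,B,U_i)}$ and $H=e^{\imath(X;B,U_i)}$. Then $E[1/H]\le1$ and
\[
\log\Big(1+\frac{G}{kH}\Big)\le\log^+\frac Gm+\frac{m}{kH}.
\]
By (\ref{eq:leak}) and (\ref{eq:dp}), $I(X;L|B,U_i)\le\tau(m)+m/k$. Therefore
\[
I(X;U_{i-1})-I(X;U_i)\le I(B;L|U_i)+I(X;L|B,U_i)\le k^{N-1}t_N+\tau(m)+m/k .
\]
Sum over $i$, add (\ref{eq:step1}), and use $\delta+t_N=\Delta$.
\end{proof}

It remains to control $\tau$. Near-optimality of the test channel is enough for
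this.

\begin{lem}\label{lem:tail}
Let $W_n$ be test channels with $I(X;\hX)\le R(D)+1/n$ and $Ed_i\le D_i+1/n$, and
let $\tau_n$ be their tail functions as in Theorem~\ref{thm:round}. If
$m_n\to\infty$, then $\tau_n(m_n)\to0$.
\end{lem}
\begin{proof}
Let $Q_n$ be the output law of $W_n$ and $\imath_n$ its information density. Put
$B_n=\{\imath_n>\log m_n\}$, $\theta_n=P(B_n)$ and $\beta_n(x)=P(B_n|X=x)$. The
negative part of an information density has mean at most $1$, so
$\theta_n\le(R(D)+2)/\log m_n\to0$. Hence $E[\beta_n(X)\phi(X)]\to0$ for every
integrable $\phi$.

Define a channel $W_n'$ as follows: run $W_n$ and, if $B_n$ occurs, redraw the
output from $W_1(\cdot|X)$. Taking $\phi(x)=\int d_i\,dW_1(\cdot|x)$ shows that
its distortions are at most $D_i+o(1)$. Its mutual information $I_n'$ is
therefore at least $R(D)-o(1)$. On the other hand, put
$\phi_0(x)=\KL(W_1(\cdot|x)\|Q_1)$. The log-sum inequality gives
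\begin{align*}
I_n'&\le E\,\KL\big(W_n'(\cdot|X)\,\|\,(1-\theta_n)Q_n+\theta_nQ_1\big)\\
&\le E[\imath_n;B_n^c]+h_b(\theta_n)+E[\beta_n(X)\phi_0(X)]
\le R(D)-E[\imath_n;B_n]+o(1).
\end{align*}
Thus $E[\imath_n;B_n]\to0$, and this quantity bounds $\tau_n(m_n)$ once $m_n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Lemma~\ref{lem:defect} shows that $C_W(D)$ is at most the limit. For the
converse, take triples from that lemma with $c=C_W(D)$, $\gamma=0$ and
$\epsilon=1/n$. Their test channels have mutual information at least
$R(D)-o(1)$, so their defects $\Delta_n$ tend to zero. Choose integers
$k_n\to\infty$ with $k_n^{N-1}\Delta_n\to0$, and let $m_n=\sqrt{k_n}$.
Theorem~\ref{thm:round} and Lemma~\ref{lem:tail} give members of
$\mathcal P_{1/n}(D)$ with $I(X;V)\le C_W(D)+o(1)$.

(ii) We prove, for every $\gamma\ge0$, that
\begin{equation}\label{eq:trade}
C(D;\gamma)=\min\{I(X;U):I(X;\hX)+\Delta\le R(D)+\gamma,\ Ed_i\le D_i
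\text{ for all }i\}.
\end{equation}
At $\gamma=0$ the constraint set is $\mathcal P_0(D)$. Lemma~\ref{lem:defect}
gives ``$\le$''. Now take triples from that lemma with $c=C(D;\gamma)$ and
$\epsilon=1/n$. For every $M>0$ they satisfy
\[
P(\hX_i\notin F_j)\le P\Big(\inf_{\hat x\notin F_j}d_i(X_i,\hat x)\le M\Big)
+\frac{D_i+1}{M},
\]
so the laws of the reconstructions are tight. Apply Lemma~\ref{lem:compact} of
Appendix A. Since $I(X;\hX)+\Delta=I(X;\hX,U)+T(\hX|U)$ and the $d_i$ are lower
semicontinuous, the limiting triple satisfies the constraints in
(\ref{eq:trade}). It has $I(X;U)\le C(D;\gamma)$.

(iii) Let $X_i=(S,B_i)$, where $S\in\{0,1\}^2$ and $B_1,B_2\in\{0,1\}$ are
independent and uniform. Decoder $i$ has letters of two kinds. A letter
$\hat s\in\{0,1\}^2$ costs half its Hamming distance from $S$. A letter
$(\hat b,n)$, with $\hat b$ a bit and $n\ge2$ an integer, costs
$\mathbf 1\{\hat b\ne B_i\}+1/n$. Let $D_1=D_2=\delta$ and $r=\log2-h_b(\delta)$.
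Letters of the second kind with $n\to\infty$ show that
$(0,r,r)\in\mathcal R_{GW}(D)$.

Put $\lambda=\log\frac{1-\delta}{\delta}$, $z=(1+e^{-\lambda})/2$ and
$c(\hat x)=Ee^{-\lambda(d_1(X_1,\hat x_1)+d_2(X_2,\hat x_2))}$. Then
$c(\hat s,\hat s)=z^2$. Every other pair of letters has $c<z^2$, because
$e^{-\lambda/2}<z$, $\big((1+e^{-\lambda/2})/2\big)^2<z$ and $e^{-\lambda/n}<1$.
By DV, every test channel satisfies
\[
I(X;\hX)+\lambda(Ed_1+Ed_2)\ge-E\log c(\hX)\ge-2\log z=2r+2\lambda\delta .
\]
Passing the bits of $S$ through binary symmetric channels with crossover $\delta$
attains this bound. Hence $R(D)=2r$ and $C_W(D)=0$, and the choice $U=\hX$ shows
that $\mathcal P_0(D)$ is nonempty. Equality in the bound forces $\hX_1=\hX_2$.
So in every member of $\mathcal P_0(D)$ the reconstruction is a function of $U$,
and $I(X;U)=I(X;\hX)=2r$.
\end{proof}

\subsection{Multivariate Gaussian Example}

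Let $X\sim\mathcal N(0,\Sigma)$ with $\Sigma\succ0$ and blocks
$X_i\in\mathbb R^{p_i}$. Let $d_i(x,\hat x)=\|x-\hat x\|^2$ and $D_i>0$. Let
$\Gamma$ maximize the determinant subject to $0\preceq\Gamma\preceq\Sigma$ and
$\tr\Gamma_{ii}\le D_i$ for all $i$. It is unique by strict concavity of
$\log\det$. This program for the joint RD function goes back to Xiao and Luo
\cite{XL}. Let $\mathcal S=\{i:\tr\Gamma_{ii}=D_i\}$ be the set of active
constraints.

\begin{thm}\label{thm:gauss}
For any number of decoders, any dimensions and all positive distortions,
\[
C_W(D)=\min_K\ \frac12\log\frac{\det\Sigma}{\det K},
\]
where $K$ ranges over the matrices with
\[
\Gamma\preceq K\preceq\Sigma,\qquad
K_{ij}=\Gamma_{ij}\ \ (i,j\in\mathcal S,\ i\ne j),\qquad
\tr K_{ii}\le D_i\ \ (i\notin\mathcal S).
\]
\end{thm}

\begin{rem}
Consider two scalars of unit variance and correlation $\rho$, with
$0<1-D_2<\rho^2(1-D_1)$. For $v=(1,\rho)^\top$ we have
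$\Gamma=\Sigma-(1-D_1)vv^\top$ and $\mathcal S=\{1\}$. The admissible matrices are
$\Sigma-tvv^\top$ with $(1-D_2)/\rho^2\le t\le1-D_1$. Hence
\[
C_W(D)=\frac12\log\frac{\rho^2}{\rho^2-(1-D_2)}<\frac12\log\frac1{D_1}=R(D).
\]
This corrects the value $R(D)$ given for this regime in \cite[Theorem 2]{VAR},
where the optimal test channel is not unique. The corrected scalar value can also
be read from the rate region in \cite{Yu}.
\end{rem}

\begin{proof}
A vector in the range of $\Sigma-\Gamma$ is determined by its blocks in
$\mathcal S$. Indeed, if a nonzero $v$ in this range vanished on those blocks,
then $\Gamma+tvv^\top$ would be feasible for small $t>0$ and would have a larger
determinant. Put $R^*=\frac12\log(\det\Sigma/\det\Gamma)$.

\emph{Achievability.} Given $K$, write $X=U+Y+Z$ with independent centered
Gaussian terms of covariances $\Sigma-K$, $K-\Gamma$ and $\Gamma$. Set
$\hX_i=U_i+Y_i$ for $i\in\mathcal S$ and $\hX_i=U_i$ otherwise. The distortion
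constraints hold, and the $\hX_i$ are independent given $U$. By the first
paragraph, $\hX$ determines $U+Y$. Hence $X\mk\hX\mk U$ and $I(X;\hX)=R^*$, while
$I(X;U)=\frac12\log(\det\Sigma/\det K)$. As $K=\Gamma$ is admissible,
$R(D)\le R^*$. The converse shows that $R(D)=R^*$, so these triples belong to
$\mathcal P_0(D)$.

\emph{Converse.} Take a minimizer in Theorem~\ref{thm:main}(ii). Put
$M=E[X|\hX]$ and $Z=X-M$. The covariance $\Gamma'$ of $Z$ is feasible in the
program defining $\Gamma$, so
\[
R^*\ge R(D)=h(X)-h(Z|\hX)\ge h(X)-h(Z)\ge
\frac12\log\frac{\det\Sigma}{\det\Gamma'}\ge R^* .
\]
Thus $\Gamma'=\Gamma$ and $Z$ is independent of $\hX$. By the Markov condition,
$Z$ is independent of $(\hX,U)$. For $i\in\mathcal S$, the inequality
$D_i\ge\tr\Gamma_{ii}+E\|M_i-\hX_i\|^2$ forces $\hX_i=M_i$. Consequently
\[
K=E\operatorname{Cov}(X|U)=\Gamma+E\operatorname{Cov}(M|U)
\]
satisfies the first two constraints. Since $M$ has covariance $\Sigma-\Gamma$,
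the source is a function of $(\hX_{\mathcal S},Z)$. For $i\notin\mathcal S$ it is
therefore independent of $\hX_i$ given $U$, which yields $\tr K_{ii}\le D_i$.
Finally, the Gaussian maximum entropy bound gives
$I(X;U)\ge\frac12\log(\det\Sigma/\det K)$.
\end{proof}

\section{The Lossy G\'acs-K\"orner Common Information}\label{sec:GK}

For $N=2$, the lossy version $C_{GK}(D)$ of the CI of \cite{GK} is defined in
\cite{VAR} as the largest $R_0$ in $\mathcal R_{GW}(D)$ with
$R_0+R_i=R_{X_i}(D_i)$ for $i=1,2$. Under an attainability assumption,
\cite[Theorem 3]{VAR} expresses it as a supremum of $I(X;U)$ over variables that
satisfy, among other conditions,
\begin{equation}\label{eq:double}
U\mk X_1\mk X_2,\qquad U\mk X_2\mk X_1 .
\end{equation}
In contrast with Theorem~\ref{thm:main}(i), this formula cannot be made
universally valid by allowing nearly optimal test channels.

To see this, let $(A_j,B_j)$, $j\ge1$, be independent pairs of uniform bits with
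$P(A_j\ne B_j)=1/(j+2)$. Put $X_1=(A_j)_j$ and $X_2=(B_j)_j$. A reconstruction
letter is a pair $(j,b)$. Its distortion is $0$ if the $j$th source bit equals
$b$, and $1$ otherwise. Each letter is correct with probability $\frac12$, so
$R_{X_i}(0)=\log2$. Taking $U=A_j$ and $\hX_1=\hX_2=(j,A_j)$ with $j\to\infty$
shows that $(\log2,0,0)\in\mathcal R_{GW}(0,0)$. Hence $C_{GK}(0,0)=\log2$.

If $U$ satisfies (\ref{eq:double}), then $P(U\in F|X)=f(X_1)=g(X_2)$ for each
measurable $F$ and suitable $f,g$. Expanding in Walsh functions, indexed by
finite sets $J$, gives
\[
0=E\big(f(X_1)-g(X_2)\big)^2\ge\sum_J(1-\rho_J)\big(\hat f(J)^2+\hat g(J)^2\big),
\qquad \rho_J=\prod_{j\in J}\frac j{j+2}.
\]
So $f$ is constant. Every such $U$ therefore has $I(X;U)=0$.

\section{Transmit-Receive Rate Tradeoff at Small Distortions}\label{sec:trade}

\subsection{The Tradeoff Curves}

The total receive rate exceeds the total transmit rate by $(N-1)R_0$. The
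tradeoff between them, studied in \cite{VAR}, is thus described by $C(D;\gamma)$,
for which Lemma~\ref{lem:defect} and (\ref{eq:trade}) give single letter
expressions. Its lossless counterpart is
\[
C_\gamma(X)=\inf\{I(X;U):T(X|U)\le\gamma\},\qquad C_0(X)=C_W(X),
\]
which is called the relaxed Wyner CI in \cite{SG}. Lemma~\ref{lem:list} bounds
the saving that an excess rate can buy.

\begin{cor}
Let $N=2$. If $X_1$ takes $q$ values and $X_2$ is arbitrary, then
$C_W(X)-C_\gamma(X)\le\gamma+2\sqrt{(q-1)\gamma}$.
\end{cor}
\begin{proof}
Assume $\gamma>0$ and $q\ge2$, and let $I(X_1;X_2|U)\le\gamma$. Apply
Lemma~\ref{lem:list} with $A=X_1$ and $B=X_2$. Here
$Ee^{\imath(X;A|B,U)}=E[1/P(X_1|X_2,U)]\le q$. Hence
$C_W(X)\le I(X;U,L)\le I(X;U)+k\gamma+(q-1)/k$. Take
$k=\lceil\sqrt{(q-1)/\gamma}\,\rceil$.
\end{proof}

\begin{rem}
Neither exponent can be improved. Take $\gamma=I(X_1;X_2)$, so that $C_\gamma=0$.
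For uniform bits with correlation $\rho\downarrow0$ we have $\gamma\sim\rho^2/2$,
and Wyner's formula \cite{Wyner} gives
$C_W=\log2+h_b(\frac{1-\rho}2)-2h_b(\frac{1-\sqrt\rho}2)\sim\rho$. For a uniform
pair of distinct symbols from $q$ letters we have $\gamma\sim1/q$. A product set
avoiding the diagonal has at most $q^2/4$ points, so $C_W\ge\log(4(q-1)/q)$. With
$\hX=X$ and constant $U$, the latter example also shows that the error in
Theorem~\ref{thm:round} cannot be made small in terms of $\Delta$ alone.
\end{rem}

\subsection{Positive Excess Rate}

Now let $\hat{\mathcal X}_i=\mathcal X_i$ be a complete separable metric space.
Let $d_i$ be a positive power of the metric, with $Ed_i(X_i,x_i^0)<\infty$ for
some $x_i^0$. By $D\to0$ we mean that all $D_i$ are positive and tend to zero, at
arbitrary relative speeds.

\begin{thm}\label{thm:limit}
For every such source and every $\gamma>0$,
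$\lim_{D\to0}C(D;\gamma)=C_\gamma(X)$. Moreover,
\[
\lim_{\gamma\downarrow0}\ \lim_{D\to0}C(D;\gamma)=C_W(X)\le\liminf_{D\to0}C_W(D).
\]
\end{thm}
\begin{proof}
Finite quantizers show that $\inf\{I(X;\hX):Ed_i\le D_i\text{ for all }i\}$ is
finite on the open orthant. It is convex, hence continuous, and so it equals
$R(D)$ there. Fix a sequence $D^{(n)}\to0$.

\emph{Lower bound.} Let $\gamma\ge0$. Use Lemma~\ref{lem:defect} at $D^{(n)}$
with $\epsilon\le1/n$ so small that the distortion constraints force
$I(X;\hX)\ge R(D^{(n)})-1/n$. The resulting triples have
$T(\hX|U)\le\gamma+2/n$, and their reconstructions converge to $X$ in
probability. Lemma~\ref{lem:compact} gives
$C_\gamma(X)\le\liminf_nC(D^{(n)};\gamma)$. The same lemma, with all
reconstructions equal to $X$, shows that $C_\gamma(X)\to C_W(X)$ as
$\gamma\downarrow0$.

\emph{Upper bound.} Let $T(X|U)<\gamma$ and $I(X;U)<\infty$. Choose $\hX^{(n)}$
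with $U\mk X\mk\hX^{(n)}$, distortions at most $D^{(n)}$, and
$I(X;\hX^{(n)})\le R(D^{(n)})+1/n$. By (\ref{eq:id}) with $A=X$ and $B=\hX^{(n)}$,
\begin{align*}
I(X;U)+\sum_iI(X_i;\hX_i^{(n)}|U)&\le I(X;U)+I(X;\hX^{(n)}|U)+T(X|U)\\
&\le R(D^{(n)})+\tfrac1n+T(X|U)+I(X;U)-I(\hX^{(n)};U).
\end{align*}
Lower semicontinuity gives $\liminf_nI(\hX^{(n)};U)\ge I(X;U)$. So
$C(D^{(n)};\gamma)\le I(X;U)$ for large $n$. It follows that
$\limsup_nC(D^{(n)};\gamma)\le C_{\gamma'}(X)$ for all $\gamma'<\gamma$.

It remains to let $\gamma'\uparrow\gamma$, and we may assume that
$C_\gamma(X)<\infty$. Then $T(X)<\infty$ by (\ref{eq:id}). If $U$ is a vector of
finite quantizations of the $X_i$, then (\ref{eq:id}) also gives
$T(X|U)\le T(X)-T(U)$. This tends to zero along increasing partitions that
generate the Borel sets. Thus the function $\gamma'\mapsto C_{\gamma'}(X)$ is
finite on $(0,\infty)$. It is convex by time sharing, hence continuous there.
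\end{proof}

\subsection{Zero Excess Rate}

The two limits in Theorem~\ref{thm:limit} cannot be exchanged. Let $N=2$ and let
all four alphabets be the circle $\mathbb T=\mathbb R/2\pi\mathbb Z$, with squared
error $d(x,\hat x)=|e^{\mathrm ix}-e^{\mathrm i\hat x}|^2$. Densities and
integrals refer to the uniform probability measure.

\begin{thm}\label{thm:circle}
For every $\eta\in(0,\frac14]$ there is a $C^\infty$ density $w$ on $\mathbb T$,
with $|w-1|\le\eta$, such that the source with density $w(x_2-x_1)$ satisfies
\[
C_W(X)\le2\eta\qquad\text{and}\qquad
C_W(D)\ge\frac12\log\frac1{D_1+D_2}-2\quad\text{for all }D_1,D_2>0 .
\]
\end{thm}

The proof is in Appendix B. It shows that, for an optimal test channel,
$\hX_2-\hX_1$ is confined to a finite set with almost no additive structure.
Conditional independence then forces $U$ to reveal one of the reconstructions up
to five possibilities.

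This source has a positive density, and $d$ is bounded and vanishes only on the
diagonal. It therefore meets the hypotheses of \cite[Theorem 6 of the arXiv
version]{XLC}, whose conclusion is that $C_W(D)=C_W(X)$ near the origin. Our
example does not bear on the finite-alphabet case of that theorem.

\section{Conclusion}

The lossy CI of any source is given by exact Markov conditions and asymptotically
optimal test channels. Exactly optimal test channels suffice for coercive
distortion measures, which led to a formula for all Gaussian vector sources, but
they do not suffice in general. Wyner's CI of a continuous source is the limiting
shared rate of the Gray-Wyner network when a small excess sum rate is allowed,
and may fail to be so otherwise. We have not determined the best power of $k$ in
Theorem~\ref{thm:round} for $N>2$. Nor have we shown that the divergence in
Theorem~\ref{thm:circle} occurs for sources on the real line.

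\section*{Appendix A: A Compactness Lemma}

\begin{lem}\label{lem:compact}
Let the source and reconstruction alphabets be Polish, and let
$(X,\hX^{(n)},U^{(n)})$ be triples for which the laws of $\hX^{(n)}$ are tight.
Then there is a triple $(X,\hX,U)$ such that, along a subsequence,
$(X,\hX^{(n)})$ converges in law to $(X,\hX)$, and each of $I(X;U)$,
$I(X;\hX,U)$ and $T(\hX|U)$ is at most the lower limit of the corresponding
quantities.
\end{lem}
\begin{proof}
Let $\mu^{(n)}$ be the vector of the conditional laws of the $\hX^{(n)}_i$ given
$U^{(n)}$. It is a function of $U^{(n)}$ with values in a Polish space. Its
components are random probability measures whose means are tight. By Markov's
inequality and Prokhorov's theorem, the laws of $\mu^{(n)}$ are tight. Pass to a
subsequence along which $(X,\hX^{(n)},\mu^{(n)})$ converges in law, and call the
limit $(X,\hX,U)$. Data processing and lower semicontinuity give the first two
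bounds.

For the third, let
$Q_n(d\mu,d\hat x)=P_{\mu^{(n)}}(d\mu)\prod_i\mu_i(d\hat x_i)$, and define $Q$
from $P_U$ in the same way. Forming product measures is weakly continuous, so
$Q_n\to Q$. Hence
\[
T(\hX|U)\le\KL(P_{U\hX}\|Q)\le\liminf_n\KL(P_{\mu^{(n)}\hX^{(n)}}\|Q_n)
\le\liminf_nT(\hX^{(n)}|U^{(n)}).
\]
The first inequality holds because, among product kernels, the product of the
conditional marginals minimizes relative entropy. The last is data processing.
\end{proof}

\section*{Appendix B: Proof of Theorem~\ref{thm:circle}}

We choose the source at random. Let
\[
v(t)=\xi_0+\sum_{n\ge1}(\xi_n\cos nt+\xi_n'\sin nt)
\]
have independent coefficients, with $\xi_0$ uniform on $[1,2]$ and $\xi_n,\xi_n'$
uniform on $[\kappa e^{-\sqrt n},2\kappa e^{-\sqrt n}]$. Every outcome is
$C^\infty$, and none is real analytic. For small $\kappa>0$,
\[
w=v/\xi_0=1+\sum_{n\ge1}r_n\cos(nt+\theta_n),\qquad r_n>0,\qquad
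r=\sum_nr_n\le\eta .
\]
We show that almost every outcome has the required properties.

\emph{Step 1: Wyner's CI is small.}
Let $U=(J,\Theta)$, where $P(J=n)=r_n/r$ and $\Theta$ is uniform and independent
of $J$. Given $U$, draw $X_1$ and $X_2$ independently with densities
\[
1+\sqrt{2r}\cos(Jx_1+\Theta),\qquad1+\sqrt{2r}\cos(Jx_2+\Theta+\theta_J).
\]
Their product averages to $w(x_2-x_1)$. Each has $\chi^2$-divergence $r$ from the
uniform law. Hence $C_W(X)\le I(X;U)\le2r$.

\emph{Step 2: stationary measures.}
Put $k_\sigma(t)=e^{-\sigma(2-2\cos t)}$ and, for $s\in(0,\infty)^2$,
$K_s=k_{s_1}*k_{s_2}$. This kernel is positive, even and real analytic. Expanding
$e^{2\sigma\cos t}$ shows that all its Fourier coefficients are positive. Call a
nonzero finite positive measure $\nu$ on $\mathbb T$ \emph{$s$-stationary} if
\[
c(y)=\int\frac{v(t)K_s(t-y)}{(K_s*\nu)(t)}\,dt
\]
is at most $1$ everywhere and equals $1$ on the support of $\nu$.

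Such a measure has finite support, by the analyticity argument used in RD theory
by Rose \cite{Rose}. Indeed, otherwise the analytic function $c$ is identically
$1$. Since no Fourier coefficient of $K_s$ vanishes, $v/(K_s*\nu)$ is then
constant. This makes $v$ analytic, a contradiction.

We claim that, almost surely, the following holds for all $s$ simultaneously:
\begin{equation}\label{eq:rank}
\text{if $\{y_1,\dots,y_m\}$ is the support of an $s$-stationary measure, then }
\operatorname{rank}\Big\{a\in\mathbb Z^m:\sum_la_ly_l=0\text{ in }\mathbb T\Big\}\le2 .
\end{equation}
If the rank is at least three, a lift of $(y_1,\dots,y_m)$ to $\mathbb R^m$ lies
in one of countably many affine subspaces $\mathcal L$ of dimension $m-3$. Fix
$m$ and $\mathcal L$, and write $\nu=\sum_l\nu_l\delta_{y_l}$. The parameter
$\pi=(s,\nu_1,\dots,\nu_m,y)$, with the $y_l$ distinct in $\mathbb T$, ranges
over an open subset of $(0,\infty)^{m+2}\times\mathcal L$. This set has dimension
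$2m-1$. Stationarity imposes the $2m$ equations $c(y_l)=1$ and $c'(y_l)=0$. They
prescribe the integrals of $v$ against the functions
\[
\frac{K_s(t-y_l)}{(K_s*\nu)(t)},\qquad\frac{K_s'(t-y_l)}{(K_s*\nu)(t)}
\qquad(1\le l\le m).
\]
These $2m$ functions are linearly independent, because convolution with $K_s$ is
injective on distributions and the $\delta_{y_l},\delta'_{y_l}$ are linearly
independent. Hence, for each $\pi_0$, there are $2m$ members of the trigonometric
basis whose integrals against them form an invertible matrix. The matrix stays
invertible for $\pi$ in a compact neighborhood of $\pi_0$.

Condition on all the other coefficients of $v$. In this neighborhood, the
equations express the $2m$ selected coefficients as a smooth function of $\pi$. A
smooth image of a set of dimension $2m-1$ is Lebesgue null in $\mathbb R^{2m}$.
So with probability one there is no solution $\pi$ in the neighborhood. Countably
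many neighborhoods cover all cases, which proves (\ref{eq:rank}). Fix an outcome
$v$ for which it holds.

\emph{Step 3: the optimal test channel.}
We may assume $D_1,D_2<1$, since the bound is otherwise trivial. Take a minimizer
$(X,\hX,U)$ in Theorem~\ref{thm:main}(ii). Let $-s$ be a subgradient of $R$ at
$D$. Then $s\ge0$, and the test channel minimizes $I(X;\hX)+s_1Ed_1+s_2Ed_2$. We
recall the standard optimality conditions (cf.\ \cite{Csiszar}). For a law $Q$ on
$\mathbb T^2$, put
\[
Z_Q(x)=\int k_{s_1}(x_1-\hat x_1)k_{s_2}(x_2-\hat x_2)\,Q(d\hat x),\qquad
\Phi(Q)=-E\log Z_Q(X),
\]
and let $W^Q(\cdot|x)$ be the measure under this integral, divided by $Z_Q(x)$.
For every channel $W$,
\[
E\,\KL(W(\cdot|X)\|Q)+s_1Ed_1+s_2Ed_2=E\,\KL(W(\cdot|X)\|W^Q(\cdot|X))+\Phi(Q).
\]
Minimizing over $W$ and $Q$ shows that the law $Q$ of $\hX$ minimizes $\Phi$ and
that $P_{\hX|X}=W^Q$. If $s_2=0$, then $X_2\mk X_1\mk\hX$, which gives
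$Ed_2\ge2\min w>D_2$. Thus $s_2>0$, and likewise $s_1>0$.

The functional $\Phi$ is convex and invariant under simultaneous rotation of both
coordinates. The average of $Q$ over these rotations is therefore also a
minimizer. For this average, $Z(x)=(K_s*\nu)(x_2-x_1)$, where $\nu$ is the law of
$\hX_2-\hX_1$. Every probability measure on $\mathbb T$ arises in this way from
an invariant law, so $\nu$ maximizes $\int w\log(K_s*\nu)$. Differentiating in
the direction of $\delta_y$ gives
\[
\int\frac{w(t)K_s(t-y)}{(K_s*\nu)(t)}\,dt\le1 .
\]
The left side is continuous in $y$ and has $\nu$-mean $1$. Hence $\xi_0\nu$ is
$s$-stationary. So $\hX_2-\hX_1$ lies in a finite set $\{y_1,\dots,y_m\}$
satisfying (\ref{eq:rank}).

\emph{Step 4: one reconstruction is nearly determined.}
By (\ref{eq:rank}), we can mark at most two indices so that every nonzero integer
relation among the $y_l$ involves a marked index. Let $F_i(u)$ be the support of
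$P_{\hX_i|U=u}$. Conditional independence gives
$F_2(u)-F_1(u)\subset\{y_1,\dots,y_m\}$ for almost every $u$.

Suppose that $F_1(u)$ contains distinct points $a,a'$ and that $|F_2(u)|\ge6$. For
at most four $b\in F_2(u)$ is one of $b-a$, $b-a'$ a marked point. Choose two
others, $b\ne b'$. Then
\[
(b-a)-(b-a')-(b'-a)+(b'-a')=0
\]
is a relation among unmarked points. It is nonzero, because $b-a$ differs from
both $b-a'$ and $b'-a$. This is a contradiction. Hence $|F_i(u)|\le5$ for some
$i$; let $i(u)$ be the least such index.

Put $\psi(x,u)=\min\{d(x_{i(u)},y):y\in F_{i(u)}(u)\}$ and $\lambda=1/(D_1+D_2)$.
Then $\lambda E\psi(X,U)\le1$. Each $X_i$ is uniform, and
$2-2\cos t\ge4t^2/\pi^2$ for $|t|\le\pi$. So under $P_X\times P_U$,
\[
Ee^{-\lambda\psi}\le5\int k_\lambda\le\frac{5\sqrt\pi}{4\sqrt\lambda}
\le\frac e{\sqrt\lambda}.
\]
DV now gives $C_W(D)=I(X;U)\ge\frac12\log\lambda-2$. \hfill$\square$

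\begin{rem}
The example survives the further requirement that the auxiliary variable
attaining $C_W(X)$ have almost everywhere positive conditional densities. Such a
minimizer exists by Lemma~\ref{lem:compact}. Let $a_U,b_U$ be its conditional
densities. They minimize the cost $E\int(a_U\log a_U+b_U\log b_U)$ among
representations of the source as a mixture of products. Let $\beta$ be the mean
measure of $\{a_U=0\}$. Replace $a_U$ by $(1-t)a_U+t$, and mix the result in
proportions $1:t$ with the representation of $2w-1$ from Step 1. The source is
unchanged, and the cost increases by at most $\beta t\log t+O(t)$ as
$t\downarrow0$. Hence $\beta=0$, and the same argument applies to $b_U$.
\end{rem}

\end{document}
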